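\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\lend}{{\triangleleft}}
\newcommand{\rend}{{\triangleright}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\diag}{diag}

\begin{document}

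\begin{abstract}
Goldbring, Kunnawalkam Elayavalli and Lodha gave a condition under which a space of enumerated groups has no comeager isomorphism class, and verified it for all groups and for left orderable groups. We give elementary, self-contained proofs of both steps. The criterion follows directly from the Baire category theorem and first-order logic. To verify it, we write down one finite system of equations and inequations and solve it in a biorderable group of $3\times 3$ triangular matrices. No forcing, amalgamation, HNN extension or embedding theorem is used. The same proof covers biorderable and locally indicable groups.
\end{abstract}

\title{An elementary proof that there is no generic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An \textbf{enumerated group} is a group with underlying set $\N$. Such groups are the points of a Polish space $\cG$, in which a basic open set is specified by finitely many equations and inequations. Each property $P$ of countable groups cuts out a subspace $\cG_P$. The following question was raised by Goldbring, Kunnawalkam Elayavalli and Lodha in \cite{GKL}.

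\begin{question*}
For which properties $P$ does $\cG_P$ have a comeager isomorphism class?
\end{question*}

They found an obstruction in the word problem. Following them, we call $P$ \textbf{strongly undecidable} if there are a finitely presented group $L$ and a finite set $X\subseteq L$ such that:
\begin{enumerate}
\item some quotient of $L$ into which $X$ injects has $P$;
\item every quotient of $L$ into which $X$ injects, and which has $P$, has an unsolvable word problem.
\end{enumerate}

\subsection{The obstruction}

Our first aim is a direct proof of the following.

\begin{thm}\label{main}
Let $P$ be strongly undecidable, recursively axiomatizable and closed under subgroups. Then no isomorphism class is comeager in $\cG_P$.
\end{thm}

This is \cite[Theorem 1.1.6]{GKL} without the additional hypothesis, made there, that $P$ satisfies an analogue of the Boone--Higman theorem.

For a concrete property, most of the difficulty lies in checking strong undecidability. Our second aim is to do this from scratch, and for many properties at once.

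\begin{thm}\label{system}
There is a finite system $\Sigma$ of equations, together with one inequation, such that:
\begin{enumerate}
\item $\Sigma$ has a solution in a biorderable group.
\item Every solution of $\Sigma$, in any group, generates a subgroup with an unsolvable word problem.
\end{enumerate}
In particular, any property shared by all countable biorderable groups is strongly undecidable.
\end{thm}

The proof is short because we never have to understand the group presented by the equations, let alone order it. One explicit solution is enough.

\subsection{Applications}

Combining the two theorems, we obtain:

\begin{cor}\label{spaces}
There is no comeager isomorphism class in $\cG$, nor in $\cG_P$ when $P$ is any of the following: left orderability, biorderability, local indicability, the unique product property, torsion-freeness.
\end{cor}

The cases of all groups and of left orderable groups are due to \cite{GKL}; the former was also obtained in \cite{EGKKK}. The torsion-free case is \cite[Corollary 3.3]{IM}, and the argument given there applies to the unique product property as well. We know of no earlier proof for biorderable or locally indicable groups.

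\subsection{Relation to earlier work}

The proof of the criterion in \cite{GKL} goes through model-theoretic forcing, existentially closed groups, and the theorem that an enforceable group embeds in every existentially closed one. The simplest earlier treatment known to us is that of Ivanov and Majcher \cite{IM}, who already dispense with the Boone--Higman hypothesis. They show that strong undecidability makes the weak amalgamation property fail, and then apply Ivanov's characterization of generic structures \cite{Ivanov}. Both proofs contain an enumeration argument that goes back to Kuznetsov \cite{Kuznetsov} and Macintyre \cite{Macintyre}. We keep that argument (it is the Claim in Subsection \ref{proofmain}) and replace the rest by the observation that a countable group has only countably many finite tuples.

The larger saving is in the applications. For all groups, \cite{GKL} quotes a theorem of Miller \cite{Miller}. For left orderable groups, both \cite{GKL} and \cite{IM} use an example of Darbinyan, which rests on the Bludov--Glass version of Higman's embedding theorem for left orderable groups \cite{BG09}. Theorem \ref{system} replaces all of these, and it does not assume even the Novikov--Boone theorem.

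The ingredients of Theorem \ref{system} have well-known ancestors. The monoid we start from is Post's \cite{Post}. Triangular matrices with a central corner entry come from Abels \cite{Abels}, and groups of a related kind were used to encode computations in \cite{Kharlampovich,BGS}. Finitely presented rings are encoded by relations between elementary matrices in \cite{KM}. Using a second, commuting set of generators to act on the other side is Mihailova's device \cite{Mihailova}, and our order is a variant of the Magnus order on a free group. Finally, Bludov and Glass \cite{BG12} also use a completion in their construction of a finitely presented biorderable group with an unsolvable word problem. We do not claim that the biorderable group generated by our solution is finitely presented.

\section{Preliminaries}

\subsection*{Conventions and notation}

We set $\N=\{1,2,\ldots\}$, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. A \textbf{system} is a finite set of equations and inequations between group words. For a finite tuple $\vec a$ in a group $G$, let $\Rel(G,\vec a)$ be the set of words $w(\vec x)$ with $w(\vec a)=e$. Thus $\langle\vec a\rangle$ has a solvable word problem exactly when $\Rel(G,\vec a)$ is recursive.

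\subsection{Some model theory}

We use only the compactness, completeness and downward L\"owenheim--Skolem theorems. It costs nothing to allow axioms that mention extra structure, such as an order.

\begin{defn}\label{admissible}
A property $P$ of countable groups is \textbf{admissible} if it is closed under subgroups and there is a recursively enumerable theory $T$ with the following features. The language of $T$ is that of groups together with finitely many further symbols, $T$ contains the group axioms, and a countable group has $P$ if and only if it can be expanded to a model of $T$.
\end{defn}

In particular, a recursively axiomatizable property that is closed under subgroups is admissible.

\subsection{Post's monoid}

Let $(\varphi_n)_{n\in\N}$ be a standard list of the partial recursive functions, and put $D_i=\{n:\varphi_n(n)=i\}$ for $i=0,1$. No recursive set contains $D_0$ and misses $D_1$: if $\varphi_n$ were its characteristic function, then either value of $\varphi_n(n)$ would imply the other.

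For a set $A$, let $A^*$ be the free monoid on $A$. The next lemma is classical, and we include the proof for completeness.

\begin{lem}\label{monoid}
There are a finitely presented monoid $M$ with finite generating set $A$, words $\alpha_0,\alpha_1\in A^*$ that are distinct in $M$, and a computable sequence of words $w_n\in A^*$ such that $w_n=\alpha_i$ in $M$ whenever $n\in D_i$.
\end{lem}

\begin{proof}
Take a deterministic Turing machine with one two-way infinite tape, tape alphabet $C\supseteq\{\square,\mathtt 1\}$ (where $\square$ is the blank), initial state $s_0$ and halting states $h_0,h_1$, which on input $\mathtt 1^n$ halts in state $h_i$ exactly when $n\in D_i$. Let $A$ consist of $C$, the states, and two end markers $\lend,\rend$. With $c$ ranging over $C$, the defining relations of $M$ are:
\begin{itemize}
\item $sa=a's'$, if in state $s$ reading $a$ the machine writes $a'$, enters state $s'$ and moves right;
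\item $csa=s'ca'$, if it does the same but moves left;
\item $\lend\square=\lend$ and $\square\rend=\rend$;
\item $ch_i=h_i=h_ic$ for $i=0,1$.
\end{itemize}
A word $\lend usu'\rend$ with $u,u'\in C^*$ describes the configuration in which the tape reads $uu'$, padded with blanks, and the machine is in state $s$ at the first letter of $u'\square$. Put $w_n=\lend s_0\mathtt 1^n\rend$ and $\alpha_i=\lend h_i\rend$. If $n\in D_i$, we transform $w_n$ into $\alpha_i$ by following the computation, inserting blanks at the ends as needed, and finally erasing the tape.

Define the \emph{outcome} of a configuration to be $i$ if the machine started there halts in state $h_i$, and $\infty$ if this happens for neither $i$. Applying a relation, in either direction, to a configuration word gives another configuration word with the same outcome. Indeed, the first two kinds of relation pass to the successor or to a predecessor of the configuration, the third does not change the configuration, and the fourth keeps the halting state. Hence $\alpha_0\ne\alpha_1$ in $M$.
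\end{proof}

\section{The Polish space of enumerated groups}

\subsection{The topology}

Recording multiplication, inversion and identity identifies $\cG$ with a closed subset of $\N^{\N\times\N}\times\N^\N\times\N$, so $\cG$ is Polish. For a system $\Sigma(\vec x)$ and a tuple $\vec a$ from $\N$, let $[\Sigma(\vec a)]$ be the set of $G\in\cG$ in which $\vec a$ solves $\Sigma$. Evaluating a word consults only finitely many entries of the tables of $G$, and each entry can be prescribed by an equation. So these sets form a basis of clopen sets. We write $[\Sigma(\vec a)]_P=[\Sigma(\vec a)]\cap\cG_P$.

\subsection{The subspaces}

\begin{lem}\label{closed}
If $P$ is admissible, then $\cG_P$ is closed in $\cG$, and hence Polish.
\end{lem}

\begin{proof}
Let $T$ be as in Definition \ref{admissible} and let $G\in\cG\setminus\cG_P$. The equations and inequations holding among the elements of $G$, named by constants, are inconsistent with $T$, since a countable model would be a group with $P$ containing $G$. By compactness, finitely many of them are already inconsistent with $T$. These define a neighborhood of $G$ that misses $\cG_P$.
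\end{proof}

\section{The proofs}

We restate each result before proving it. The proofs of the two theorems are independent of each other.

\subsection{Proof of the obstruction}\label{proofmain}

We prove the theorem in a slightly more general form.

\begin{customthm}{\ref{main}}
Let $P$ be strongly undecidable and admissible. Then no isomorphism class is comeager in $\cG_P$.
\end{customthm}

\begin{proof}
Let $L$ and $X$ witness strong undecidability. Fix a finite presentation of $L$ on generators $x_1,\ldots,x_n$, and one word for each element of $X$. Let $\Sigma(\vec x)$ say that the relators are trivial and that the chosen words are pairwise distinct. Since $P$ passes to subgroups, any solution of $\Sigma$ in a group with $P$ generates a subgroup with an unsolvable word problem. Some countable group with $P$ contains a solution, and such a group is necessarily infinite. So we may fix $\vec a\in\N^n$ for which the clopen set $\cU=[\Sigma(\vec a)]_P$ is nonempty.

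For a set $R$ of words in $\vec x$, consider the closed set
\[
\cC_R=\{G\in\cU:\Rel(G,\vec a)=R\}.
\]

\textbf{Claim}: $\cC_R$ has empty interior in $\cG_P$.

\textbf{Proof of Claim}: Otherwise $\cC_R$ contains a nonempty set $[\Delta(1,\ldots,k)]_P$, where we may take $k\geq\max_i a_i$. Let $T$ be as in Definition \ref{admissible}. Form $T'$ by adding to $T$ axioms saying that the group is infinite and that new constants $c_1,\ldots,c_k$ are distinct and solve $\Delta$. Then $T'$ is consistent and recursively enumerable. Every countable model of $T'$ can be enumerated so that $c_i=i$, and its underlying group then lies in $\cC_R$. By the L\"owenheim--Skolem and completeness theorems, $T'$ proves $w(c_{a_1},\ldots,c_{a_n})=e$ for each $w\in R$, and refutes it for each $w\notin R$. A search through proofs therefore decides membership in $R$. But $R=\Rel(G,\vec a)$ for some $G\in\cU$, and this set is not recursive. This proves the claim.

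Now let $K$ be a countable group. If $G\in\cU$ is isomorphic to $K$, then $\Rel(G,\vec a)=\Rel(K,\vec b)$ for some $\vec b\in K^n$. So every copy of $K$ in $\cU$ belongs to
\[
\bigcup_{\vec b\in K^n}\cC_{\Rel(K,\vec b)},
\]
which is meager by the claim. If the isomorphism class of $K$ were comeager, the nonempty open set $\cU$ would thus be meager in $\cG_P$. By Lemma \ref{closed} and the Baire category theorem, this is impossible.
\end{proof}

\subsection{Construction of the system}

\begin{customthm}{\ref{system}}
There is a finite system $\Sigma$ of equations, together with one inequation, such that:
\begin{enumerate}
\item $\Sigma$ has a solution in a biorderable group.
\item Every solution of $\Sigma$, in any group, generates a subgroup with an unsolvable word problem.
\end{enumerate}
In particular, any property shared by all countable biorderable groups is strongly undecidable.
\end{customthm}

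\begin{proof}
Take $M,A,\alpha_0,\alpha_1,(w_n)$ from Lemma \ref{monoid}, and let $B=A\sqcup\{0\}$. The variables are $p,q,v$ and $x_b,y_b,z_b$ for $b\in B$. For $w\in A^*$, define a group word $v_w$ recursively by
\[
v_\varnothing=v,\qquad v_{wa}=(v_w)^{z_a}\bigl((v_w)^{z_0}\bigr)^{-1}\quad(a\in A).
\]
The system $\Sigma$ says the following, for all $b,c\in B$:
\begin{enumerate}
\item[(S1)] $v=[p,q]$, and $v$ commutes with $p$, $q$ and $y_b$.
\item[(S2)] $z_b$ commutes with $p$, $x_c$ and $y_c$.
\item[(S3)] $q$ commutes with $y_bz_b$, and $v$ commutes with $x_bz_b$.
\item[(S4)] $v_r=v_{r'}$ for each defining relation $r=r'$ of $M$.
\item[(S5)] $v_{\alpha_0}\neq v_{\alpha_1}$.
\end{enumerate}

\medskip
\textbf{A solution}: Let $\Z M$ be the monoid ring of $M$, and let $\Lambda$ be the ring of formal Laurent series $\sum_{i\geq m}\lambda_it^i$ with $m\in\Z$, $\lambda_i\in\Z M$ and $t$ central. The \emph{leading coefficient} of a nonzero series is its lowest nonzero coefficient, and the series is \emph{monic} if this coefficient is $1$. The monic series form a multiplicative group, with inverses given by geometric series. Hence the upper triangular $3\times3$ matrices over $\Lambda$ with monic diagonal entries form a group $\Gamma$.

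Consider the monic series $\mu_0=t^{-1}$ and $\mu_a=t^{-1}+a$ for $a\in A$. For $i<j$, let $E_{ij}(\lambda)$ be the identity matrix with $\lambda$ added in position $(i,j)$. Put
\begin{gather*}
p=E_{12}(1),\qquad q=E_{23}(1),\qquad v=E_{13}(1),\\
x_b=\diag(\mu_b,1,1),\qquad y_b=\diag(1,\mu_b,1),\qquad z_b=\diag(1,1,\mu_b).
\end{gather*}
Conditions (S1)--(S3) follow from the usual Heisenberg relations and the formula
\[
E_{ij}(\lambda)^{\diag(d_1,d_2,d_3)}=E_{ij}(d_i^{-1}\lambda d_j).
\]
Since $\mu_a-\mu_0=a$, the same formula shows by induction that $v_w=E_{13}(\bar w)$, where $\bar w$ is the image of $w$ in $M\subseteq\Lambda$. This gives (S4) and (S5).

\medskip
\textbf{The group $\Gamma$ is biorderable}: The additive group of $\Z M$ is free abelian, so it has a translation-invariant total order. Call a nonzero series positive if its leading coefficient is positive. Multiplication by a monic series, on either side, does not change the leading coefficient and so preserves positivity. Call a nonzero upper triangular matrix $Y$ positive if the first nonzero term of
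\[
Y_{11},\ Y_{22},\ Y_{33},\ Y_{12},\ Y_{23},\ Y_{13}
\]
is positive. Declaring $g<h$ when $h-g$ is positive defines a lexicographic total order on $\Gamma$. For $g\in\Gamma$ we have
\[
(gY)_{ij}=g_{ii}Y_{ij}+\sum_{i<k\leq j}g_{ik}Y_{kj},\qquad
(Yg)_{ij}=Y_{ij}g_{jj}+\sum_{i\leq k<j}Y_{ik}g_{kj},
\]
and the two sums involve only entries of $Y$ listed before $Y_{ij}$. So if $Y_{ij}$ is the first nonzero entry of $Y$, then the first nonzero entries of $gY$ and $Yg$ are $g_{ii}Y_{ij}$ and $Y_{ij}g_{jj}$. Thus $gY$ and $Yg$ are positive whenever $Y$ is, and the order is invariant on both sides. This proves (1).

\medskip
\textbf{An arbitrary solution}: Now let $p,q,v,x_b,y_b,z_b$ be any solution of $\Sigma$ in any group. We show that
\begin{equation}\label{transfer}
w=w'\text{ in }M\quad\Longrightarrow\quad v_w=v_{w'}.\tag{$\dagger$}
\end{equation}

Let $Q$ be the subgroup generated by $p$, $q$ and all the $y_c$. By (S1), $v$ belongs to its center $Z(Q)$. By (S2) and (S3), conjugation by $z_b^{\pm1}$ fixes $p$ and each $y_c$, and sends $q$ to $q^{y_b^{\mp1}}$. So $z_b$ normalizes $Q$, and hence normalizes $Z(Q)$. Conjugation therefore makes the abelian group $Z(Q)$ a right $\Z F$-module, where $F$ is the free group on the symbols $z_b$. In this module $v_w=v\cdot\widehat w$, where $w\mapsto\widehat w$ is the homomorphism from $A^*$ to the multiplicative monoid of $\Z F$ given by $\widehat a=z_a-z_0$.

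The annihilator $I$ of $v$ is a right ideal of $\Z F$. It is also a left ideal. Indeed, by (S2) and (S3), conjugation by $x_b^{\mp1}$ fixes every $z_c$ and sends $v$ to $v^{z_b^{\pm1}}$. If $\rho=\sum_{f\in F} n_ff$ belongs to $I$, this conjugation turns the equation
\[
\prod_f(v^f)^{n_f}=e\qquad\text{into}\qquad\prod_f\bigl(v^{z_b^{\pm1}f}\bigr)^{n_f}=e,
\]
so $z_b^{\pm1}\rho\in I$. Thus $\Z F/I$ is a ring. By (S4), the monoid homomorphism $w\mapsto\widehat w+I$ respects the defining relations of $M$, so it factors through $M$. This proves \eqref{transfer}.

By \eqref{transfer}, Lemma \ref{monoid} and (S5), the set $\{n:v_{w_n}=v_{\alpha_0}\}$ contains $D_0$ and misses $D_1$. It is therefore not recursive. Since the word $v_{w_n}$ is computable from $n$, this proves (2).

\medskip
For the last assertion, let $L$ be the group presented by (S1)--(S4), and let $X=\{v_{\alpha_0},v_{\alpha_1}\}$. The matrices above generate a biorderable quotient of $L$ in which these two elements are distinct. Every quotient of $L$ in which they are distinct is generated by a solution of $\Sigma$, and so has an unsolvable word problem.
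\end{proof}

\subsection{Proof of the applications}

\begin{customcor}{\ref{spaces}}
There is no comeager isomorphism class in $\cG$, nor in $\cG_P$ when $P$ is any of the following: left orderability, biorderability, local indicability, the unique product property, torsion-freeness.
\end{customcor}

\begin{proof}
All of these properties are closed under subgroups. By the two theorems, it suffices to give a theory $T$ as in Definition \ref{admissible} and to check that biorderable groups have the property.

For $\cG$, take the group axioms. For left orderability and biorderability, add a symbol $<$ and the finitely many axioms saying that it is a left-invariant, respectively bi-invariant, total order. In these three cases there is nothing more to check.

For local indicability we use the standard fact that a group is locally indicable if and only if it has a left-invariant total order with $fg^2>g$ for all $f,g>e$ (see \cite[Chapter 3]{DNR}). This is one further axiom, and every bi-invariant order satisfies it.

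Torsion-freeness is axiomatized by the sentences $\forall x\,(x^n=e\to x=e)$ for $n\in\N$, and it holds in ordered groups. Finally, the unique product property says that for all nonempty finite subsets $Y$ and $Y'$, some element can be written as $yy'$ with $y\in Y$ and $y'\in Y'$ in exactly one way. This is a computable list of sentences, one for each pair of cardinalities. In a biordered group, $(\max Y)(\max Y')$ is such an element.
\end{proof}

\end{document}
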